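# Uniform Bounds on Quantum Criticality and the Tomonaga-Luttinger Liquid in One-dimensional Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-sided bounds on every excitation energy of the repulsive Lieb-Liniger gas. In a large system at any coupling, the energy lies between the maximum and the sum of two free-boson energies: that of the Tomonaga-Luttinger liquid (TLL) and that of the ideal Bose gas. This gives explicit error bounds for the quantum critical scaling at strong and at weak coupling. It also gives the TLL free energy with relative error at most $6k_BT/mv_s^2$, for every coupling, density and temperature, where $v_s$ is the sound velocity. The thermodynamic boundary of the TLL is therefore $k_BT^*\sim\mu$ up to absolute constants.

---

A one-dimensional Bose gas passes from the vacuum to a TLL as its chemical potential $\mu$ crosses zero. At finite temperature, a quantum critical regime opens between the classical gas and the liquid. Yang *et al.* [1] observed this structure in rubidium. They collapsed measured equations of state onto scaling curves, located crossovers through the specific heat, and found a Wilson ratio near the Luttinger parameter $K$.

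The theory behind these observations is the Lieb-Liniger model [2] and its Yang-Yang thermodynamics [3]. TLL theory predicts a thermal free energy $\pi T^2/6v_s$ [4,5]. Kozlowski proved the low-temperature expansion of the Yang-Yang equation at fixed coupling [6], and the next coefficient of the free energy is known [7]. Expansions in the other limiting regimes, compared with numerics, indicate where each approximation holds [8-10]. However, I know of no error bound that is uniform in the coupling. An expansion about the Fermi points needs a thermal layer narrower than the scattering kernel. For small interaction parameter $\gamma$ this means $T\ll\gamma^{1/4}\mu$, whereas the TLL is expected to persist up to $T\sim\mu$.

In this Letter, we obtain such bounds from one inequality for the whole many-body spectrum. It controls the critical scaling, the TLL boundary, the entropy and the Wilson ratio together. All proofs are in the Supplemental Material.

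We set $\hbar=2m=k_B=1$ and consider $N$ bosons on a ring of length $L$, with

$$H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,\quad n=N/L,\quad \gamma=c/n .$$

Eigenstates are labelled like those of the ideal Bose gas, by momenta $p_1\le\dots\le p_N$ in $(2\pi/L)\mathbb Z$. Their energies are $E=\sum_jk_j^2$, where

$$k_j+\frac1L\sum_l\theta(k_j-k_l)=p_j^F+p_j, \tag{1}$$

with $\theta(s)=2\arctan(s/c)$ and $p_j^F=\pi(2j-N-1)/L$. The ground state has $p=0$ and energy $E_0$. Treating the $p_j$ as real variables, define its velocities $v_j=\partial E/\partial p_j|_{p=0}$, and put

$$E_{\rm TL}=\sum_jv_jp_j,\qquad E_B=\sum_jp_j^2,\qquad a=(1+2/\gamma)^{-2}. \tag{2}$$

Here $E_B$ is the ideal-gas energy. The quantity $E_{\rm TL}\ge0$ is the energy of free bosons with Lieb's hole dispersion, whose slope at small momentum is $v_s$.

**Theorem 1.** *Every eigenstate satisfies*

$$\max\{E_B,\;E_{\rm TL}+aE_B\}\;\le\;E-E_0\;\le\;E_{\rm TL}+E_B. \tag{3}$$

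*The lower bound holds for all $N$, $L$ and $c$. The upper bound holds for all $N$ if $\gamma\ge2\pi$. For any other $\gamma>0$ it holds for all $N\ge N_0(\gamma)$, with $N_0$ independent of the state.*

The two sides differ by at most a factor of two, at any energy. They coincide for Galilean boosts of the ground state, and in the limits $c\to0$ and $c\to\infty$ at fixed $N$ and $L$.

We now take the thermodynamic limit. Let $f(n,T)$ be the free energy density and $e_0(n)=f(n,0)$. Define

$$\phi(n,T)=e_0(n)-f(n,T),\qquad \tau=\frac{T}{mv_s^2}=\frac{2T}{v_s^2},$$

where $v_s$ is the ground-state sound velocity and $K=2\pi n/v_s$. Let $\phi_F$ and $\phi_B$ denote the same thermal free energy for ideal spinless fermions and ideal bosons. Both have the critical form $T^{3/2}\mathcal F(n/\sqrt T)$, with exponents $z=2$ and $\nu=1/2$.

**Theorem 2.** *For all $n,c,T>0$,*

$$\phi_F(n,T)\le\phi(n,T)\le a\,\phi_F(n,T/a), \tag{4}$$

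$$0\le\phi_B(n,T)-\phi(n,T)\le\frac{v_sT}{2\pi}\,\big[2+\ln(1+2\tau)\big]. \tag{5}$$

Equation (4) is the usual scaling law [8] with an explicit remainder. At fixed $n/\sqrt T$, its relative width is $O(\sqrt T/c)$. Equation (5) shows that a weakly interacting gas has a wide window $v_s^2\ll T\le n^2$ with the same exponents but the bosonic scaling function. There the relative error is $O(\tau^{-1/2}\ln\tau)$.

The next result locates the TLL. Write $\phi_{\rm TL}=\pi T^2/6v_s$ and $\ell(x)=-\ln(1-e^{-x})$.

**Theorem 3.** *For all $n,c,T>0$,*

$$1-\frac34\tau-e^{-K/\tau}\;\le\;\frac{\phi}{\phi_{\rm TL}}\;\le\;\min\Big\{1+6\tau,\ \frac2{\sqrt\tau}\Big\}, \tag{6}$$

$$\frac{\phi}{\phi_{\rm TL}}\le1+\frac{3\tau}{\sqrt K}+\frac K\tau\,\ell\Big(\frac{\sqrt K}{2\tau}\Big). \tag{7}$$

Thus the TLL law holds for $\tau\ll1$ and fails for $\tau\gg1$, however the coupling varies. The bounds are informative at experimental parameters. The center of the coldest cloud of Ref. [1] has $\tau\approx0.27$ and $K\approx16$, using the weak-coupling relations $mv_s^2\approx\mu$ and $K\approx\pi/\sqrt\gamma$. For these values, Eqs. (6) and (7) give $0.79\le\phi/\phi_{\rm TL}\le1.24$.

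Experiments work with the pressure $P(\mu,T)$ and take temperature derivatives by finite differences. We therefore define, for $0<\delta\le1$,

$$c_\delta=\frac{\phi(n,T+\delta T)-2\phi(n,T)+\phi(n,T-\delta T)}{\delta^2T},\qquad R_W=\frac{\pi^2}{3}\frac{\kappa_0T}{c_\delta}.$$

Here $\kappa_0=1/e_0''$ is the ground-state compressibility, and $c_\delta$ is the specific heat averaged over a temperature window.

**Corollary.** *Let $\mu>0$, and evaluate $n$ and $v_s$ in the ground state at this $\mu$. Then $\mu/4\le mv_s^2\le2\mu$. With an absolute constant $C$, for all $c,T>0$,*

$$\left|\frac{P(\mu,T)-P(\mu,0)}{\phi_{\rm TL}}-1\right|\le C\tau,\qquad \frac{P(\mu,T)-P(\mu,0)}{\phi_{\rm TL}}\le\frac2{\sqrt\tau}. \tag{8}$$

*At fixed density, the entropy density $S$ and the Wilson ratio satisfy*

$$\left|\frac{3v_sS}{\pi T}-1\right|\le28\sqrt\tau\quad(\tau\le1),\qquad \left|\frac K{R_W}-1\right|\le\frac{30\,\tau}{\delta^2}. \tag{9}$$

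In summary, two free-boson spectra determine the Lieb-Liniger spectrum within a factor of two. They fix the critical and TLL thermodynamics with errors that are uniform in the coupling. The window $T\ll mv_s^2$ was expected on physical grounds [9,10]. The new results are the spectral inequality and the proof of this window with absolute constants.

The results have limits. The threshold $N_0(\gamma)$ is not explicit, although it plays no role in the thermodynamic statements. At fixed coupling, the true relative correction is of order $T^2$ [6,7], so the linear error in Eq. (6) is not optimal. We do not control the unaveraged specific heat, the positions of its peaks, or correlation functions.

## References

[1] B. Yang *et al.*, Phys. Rev. Lett. **119**, 165701 (2017); arXiv:1611.00426.
[2] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, *ibid.* **130**, 1616 (1963).
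[3] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).
[4] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).
[5] H. W. J. Blöte, J. L. Cardy, and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986); I. Affleck, *ibid.* **56**, 746 (1986).
[6] K. K. Kozlowski, Lett. Math. Phys. **104**, 55 (2014); arXiv:1112.6199.
[7] M. Panfil and Z. Ristivojevic, arXiv:2410.12986.
[8] X.-W. Guan and M. T. Batchelor, J. Phys. A **44**, 102001 (2011).
[9] G. De Rosi *et al.*, arXiv:1704.04642 and arXiv:1905.07391.
[10] M. L. Kerr, G. De Rosi, and K. V. Kheruntsyan, arXiv:2404.06092.
[11] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
[12] T. C. Dorlas, J. T. Lewis, and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989).
[13] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge, 1993), Chap. I.
[14] B. Sutherland, J. Math. Phys. **12**, 246 (1971).
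[15] R. G. Pereira *et al.*, Phys. Rev. Lett. **96**, 257202 (2006).

---

# Supplemental Material

## Bethe equations and ordering of the rapidities

We use the following published facts.

- For every real $p$, Eq. (1) has a unique real solution, smooth in $p$. It is the minimizer of the strictly convex Yang-Yang action [3].
- The states with ordered $p_j\in(2\pi/L)\mathbb Z$ form a complete eigenbasis [11].
- The thermodynamic limit exists, and $P(\mu,T)=\sup_n[\mu n-f(n,T)]$ [12].
- The standard ground-state identities (S8) below hold [2,4,13].

For a vector $x$, write $x_{ij}=x_i-x_j$ and $\Delta_jx=x_{j+1}-x_j$. "Increasing" means nondecreasing. Put $b=2/\gamma$, so that $a=(1+b)^{-2}$.

Since $0<\theta'\le2/c$, the counting function $z_N(k)=k+L^{-1}\sum_l\theta(k-k_l)$ has slope in $[1,1+b]$. Hence the $k_j$ are strictly increasing when $p$ is increasing. The ground-state rapidities $k^0$ satisfy

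$$|k_j^0|\le\pi n,\qquad \frac{\Delta_jp^F}{1+b}\le\Delta_jk^0\le\Delta_jp^F. \tag{S1}$$

The Jacobian of Eq. (1) is the symmetric matrix $G=1+\mathcal L$, with

$$(\mathcal Lx)_j=\frac1L\sum_lw_{jl}\,(x_j-x_l),\qquad w_{jl}=\theta'(k_{jl}).$$

As a quadratic form, $0\le\mathcal L\le b$.

**Lemma 1.** *The matrix $G^{-1}$ is stochastic. If $x$ is increasing, then $\Delta_j(G^{-1}x)\ge\Delta_jx/(1+b)$.*

*Proof.* Let $x$ be increasing. The $l$th term of $L\,\Delta_j(\mathcal Lx)$ equals

$$(w_{j+1,l}-w_{jl})(x_{j+1}-x_l)+w_{jl}\,\Delta_jx\qquad(l\ge j+1),$$

$$(w_{j+1,l}-w_{jl})(x_j-x_l)+w_{j+1,l}\,\Delta_jx\qquad(l\le j).$$

In each case the first product is nonpositive, because $\theta'(s)$ decreases with $|s|$. Thus $\Delta_j(\mathcal Lx)\le b\,\Delta_jx$, and $A=b-\mathcal L$ maps increasing vectors to increasing vectors. Moreover, $A$ has nonnegative entries and row sums $b$. Both claims follow from $G^{-1}=\sum_{r\ge0}A^r/(1+b)^{r+1}$. ∎

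Let $h=k-k^0$. Along the path $\lambda p$, $0\le\lambda\le1$, we have $dk/d\lambda=G^{-1}p$. Lemma 1 shows that $h$ is increasing. Also $\langle p,h\rangle\ge|p|^2/(1+b)$, so

$$h_{ij}\ge0\quad(i>j),\qquad |h|^2\ge aE_B. \tag{S2}$$

The velocities are $v=2G_0^{-1}k^0$, where $G_0$ is the ground-state Jacobian. Reflection symmetry gives $v_{N+1-j}=-v_j$. Lemma 1 and Eq. (S1) give

$$|v_j|\le2\pi n,\qquad \Delta_jv\ge2a\,\Delta_jp^F. \tag{S3}$$

## Bounds on the excitation energies

For $i>j$, let $s_{ij}=k^0_{ij}>0$ and define

$$D_{ij}=\theta(s_{ij}+h_{ij})-\theta(s_{ij}),\qquad r_{ij}=\theta'(s_{ij})h_{ij}-D_{ij}.$$

Subtracting the ground-state equations from Eq. (1) gives, for any vector $x$,

$$\langle x,p-h\rangle=\frac1L\sum_{i>j}x_{ij}D_{ij}. \tag{S4}$$

Now $E-E_0=2\langle k^0,h\rangle+|h|^2$, and

$$2\langle k^0,h\rangle=\langle v,G_0h\rangle=\langle v,h\rangle+\frac1L\sum_{i>j}v_{ij}\theta'(s_{ij})h_{ij}.$$

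Using Eq. (S4) with $x=v$, we obtain the exact identity

$$E-E_0=E_{\rm TL}+|h|^2+\frac1L\sum_{i>j}v_{ij}\,r_{ij}. \tag{S5}$$

Only ground-state velocities appear in it.

*First lower bound.* The function $\theta$ is concave on $(0,\infty)$, so $r_{ij}\ge0$. Equations (S2), (S3) and (S5) then give $E-E_0\ge E_{\rm TL}+aE_B$.

*Upper bound.* The function $s^2\theta'(s)$ increases on $(0,\infty)$. Dropping the indices,

$$D=\int_s^{s+h}\theta'(y)\,dy\ge s^2\theta'(s)\int_s^{s+h}\frac{dy}{y^2}=\frac{s\,h\,\theta'(s)}{s+h}.$$

This is equivalent to $s\,r\le h\,D$. In the next section we prove, under the conditions of Theorem 1, that

$$v_{ij}\le2s_{ij}\qquad(i>j). \tag{S6}$$

Equation (S4) with $x=h$ then bounds the last term of Eq. (S5) by $2\langle h,p-h\rangle$. Therefore

$$E-E_0-E_{\rm TL}\le|h|^2+2\langle h,p-h\rangle=|p|^2-|p-h|^2\le E_B.$$

*Second lower bound.* Let $\alpha(s)=\arctan(c/s)$, so that $\theta=\pi\,\mathrm{sgn}-2\alpha$. Equation (1) becomes $k=p+\Phi(k)$, with $\Phi_j=(2/L)\sum_{l\ne j}\alpha(k_{jl})$. Hence

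$$E-E_B=Y(k):=2\langle k,\Phi\rangle-|\Phi|^2,\qquad Y(k^0)=E_0.$$

By Eq. (S2), it suffices to show that $Y$ increases with every gap $\Delta_jk$. We split $|\Phi|^2$ into pair and triple terms, as in the Calogero-Sutherland model [14]:

$$Y=\frac4L\sum_{i>j}k_{ij}\,\alpha(k_{ij})-\frac8{L^2}\Big[\sum_{i>j}\alpha(k_{ij})^2+\sum_{i>j>l}g(k_{ij},k_{jl})\Big],$$

$$g(x,y)=\alpha(x+y)\,[\alpha(x)+\alpha(y)]-\alpha(x)\alpha(y).$$

Rescale so that $c=1$. For $s>0$ we have $s/(1+s^2)\le\alpha(s)\le1/s$. The first inequality shows that $s\alpha(s)$ increases, and $\alpha^2$ clearly decreases.

For the triple term, put $J(s)=(1+s^2)\alpha(s)\ge s$. Differentiation gives

$$-(1+x^2)\big(1+(x+y)^2\big)\,\partial_xg=J(x)+J(x+y)-y\,\alpha(y)\,(2x+y)\ge0.$$

Since $g$ is symmetric, it decreases in both arguments. Thus $Y(k)\ge Y(k^0)$, which is $E-E_0\ge E_B$.

## Ground-state velocities

It remains to prove Eq. (S6).

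Suppose first that $\gamma\ge2\pi$. Then all $|k^0_{jl}|\le c$ by Eq. (S1), and $s\theta'(s)$ increases on $[-c,c]$. So $(\mathcal L_0k^0)_j=L^{-1}\sum_lk^0_{jl}\theta'(k^0_{jl})$ is increasing in $j$. By Lemma 1, $2k^0-v=2G_0^{-1}\mathcal L_0k^0$ is increasing, which is Eq. (S6).

For general $\gamma$, let $N\to\infty$ at fixed $n$ and $c$. The equation $G_0v=2k^0$ says that $v_j=u_N(k_j^0)$, where

$$u_N(k)=\frac{2k+L^{-1}\sum_l\theta'(k-k_l^0)\,v_l}{z_N'(k)}.$$

All derivatives of $z_N$ and $u_N$ are bounded on compact sets, uniformly in $N$. Pass to a subsequence along which they converge to $z$ and $u$, and put $Z=z'$.

The values $z_N(k_j^0)=p_j^F$ are equally spaced. Hence $L^{-1}\sum_j\delta_{k_j^0}$ converges to $Z(k)\,dk/2\pi$ on $[-q,q]$, where $z(q)=\pi n$. The limits therefore solve

$$Z=1+\mathcal MZ,\qquad Zu=2k+\mathcal M(Zu),\qquad \mathcal MF(k)=\int_{-q}^q\theta'(k-k')F(k')\,\frac{dk'}{2\pi}. \tag{S7}$$

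The operator $\mathcal M$ preserves positivity and has norm less than one on $C[-q,q]$. Its Neumann series shows that $2\pi n=\int_{-q}^qZ\,dk$ increases strictly with $q$. So the limit is unique, and the whole sequence converges.

By Eq. (S3), $u$ is odd and increasing on $[-q,q]$. The standard ground-state identities are

$$v_s=u(q),\quad K=Z(q)^2=\frac{2\pi n}{v_s},\quad v_s^2=2ne_0'',\quad P_0=\int_{-q}^qk\,uZ\,\frac{dk}{2\pi}, \tag{S8}$$

where $P_0$ is the ground-state pressure. The operator $\mathcal M$ also preserves nonnegative even functions that decrease with $|k|$. Hence $Z\ge\sqrt K\ge1$ on $[-q,q]$.

**Lemma 2.** *On $[-q,q]$ we have $0\le u'<2$.*

*Proof.* Fix $k_*\in[-q,q]$ and set $W(k)=Z(k)[u(k)-u(k_*)]$. By Eq. (S7), $W=2k-u(k_*)+\mathcal MW$. Differentiating and integrating by parts gives

$$W'=2Z-W(q)R_++W(-q)R_-,\qquad R_\pm=(1-\mathcal M)^{-1}\frac{\theta'(\cdot\mp q)}{2\pi}>0. \tag{S9}$$

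Since $u$ increases, $W(q)\ge0\ge W(-q)$. These two values are not both zero, because $v_s>0$. Thus $W'<2Z$. At $k_*$ we have $W'=Zu'$. ∎

Now $u_N'\to u'$ locally uniformly and $k_N^0\to q$. Hence $u_N'\le2$ on $[k_1^0,k_N^0]$ for all large $N$. By scaling, the threshold depends only on $\gamma$. This proves Eq. (S6) and completes Theorem 1.

## Thermodynamics and scaling functions

By completeness,

$$\phi=\lim\frac TL\ln\sum_pe^{-(E-E_0)/T}.$$

Bounds on the excitation energies therefore give opposite bounds on $\phi$.

*Fermionic scaling.* The free-fermion excitation energy is $E_F=2\langle p^F,p\rangle+E_B$. Equations (S1), (S3) and (S6) give $2a\,\Delta_jp^F\le\Delta_jv\le2\Delta_jp^F$. Both $v$ and $p^F$ sum to zero, and $p$ is increasing. Summation by parts then gives $2a\langle p^F,p\rangle\le E_{\rm TL}\le2\langle p^F,p\rangle$. So Theorem 1 implies $aE_F\le E-E_0\le E_F$, which proves Eq. (4).

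*Bosonic scaling.* An ideal Bose gas with even dispersion $\omega(p)$ and $\omega(0)=0$ has

$$\phi[\omega]=\inf_{\eta>0}\Big\{\eta n+\frac T\pi\int_0^\infty\ell\Big(\frac{\omega(p)+\eta}T\Big)dp\Big\}. \tag{S10}$$

Since $\max_j|v_j|\to v_s$, Theorem 1 gives

$$\phi\big[v_s|p|+p^2\big]\le\phi\le\phi[p^2]=\phi_B\le\frac{\zeta(3/2)}{2\sqrt\pi}\,T^{3/2}. \tag{S11}$$

For $p\ge0$ we have $v_sp+p^2\le(p+v_s/2)^2$. Shifting the integration variable in Eq. (S10) yields

$$\phi_B-\phi\le\frac T\pi\int_0^{v_s/2}\ell(p^2/T)\,dp.$$

Inserting $\ell(x)\le\ln(1+1/x)$ and integrating by parts proves Eq. (5).

The last bound in Eq. (S11) also gives $\phi/\phi_{\rm TL}\le2/\sqrt\tau$, because $3\sqrt2\,\zeta(3/2)/\pi^{3/2}<2$.

*Lower TLL bound.* Convexity of $\ell$ gives

$$\ell\Big(\frac{v_sp+p^2+\eta}T\Big)\ge\ell\Big(\frac{v_sp+\eta}T\Big)-\frac{p^2/T}{e^{v_sp/T}-1}.$$

In Eq. (S10), the last term contributes $-6\zeta(3)\pi^{-2}\,\tau\phi_{\rm TL}\ge-\frac34\tau\phi_{\rm TL}$. Since $\pi nv_s/T=K/\tau$, the remaining terms equal

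$$\frac{T^2}{\pi v_s}\Big[\frac{\pi^2}6-\int_0^{\eta/T}\Big(\ell(x)-\frac K\tau\Big)dx\Big].$$

The function $\ell$ is its own inverse. Hence, for every $\eta$, the integral is at most

$$\int_{K/\tau}^\infty\ell(x)\,dx=\mathrm{Li}_2(e^{-K/\tau})\le\frac{\pi^2}6e^{-K/\tau}.$$

This proves the lower bound in Eq. (6).

*Upper TLL bound.* Summation by parts gives

$$E_{\rm TL}=\sum_{j=1}^{N-1}m_j\epsilon_j,\qquad m_j=\frac{L\,\Delta_jp}{2\pi},\qquad \epsilon_j=\frac{2\pi}L\sum_{i>j}v_i.$$

The $m_j$ run independently over the nonnegative integers. At fixed $m_j$, the total momentum runs over a progression of step $2\pi n$. Since $E_B\ge(\sum_jp_j)^2/N$, summing $e^{-aE_B/T}$ over this progression gives only a factor $O(\sqrt N)$. Thus Theorem 1 implies

$$\phi\le\lim\frac TL\sum_j\ell(\epsilon_j/T)=\frac T\pi\int_0^{\pi n}\ell\big(\epsilon(p)/T\big)\,dp. \tag{S12}$$

Here $\epsilon(p)$ is the hole dispersion, parametrized by $p=\int_k^qZ$ and $\epsilon=\int_k^quZ$. The sequence $\epsilon_j$ is concave and symmetric, and vanishes at $j=0,N$. It is therefore bounded below by a constant times $\min(j,N-j)/L$, which justifies the limit at the endpoints.

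On $[0,\pi n]$ the function $\epsilon$ increases, with $\epsilon'(0)=v_s$. Lemma 2 gives $\epsilon''=-u'/Z\ge-2/\sqrt K$. In the variables $x=v_sp/T$ and $t=\tau/\sqrt K$, this means

$$\epsilon/T\ge x-tx^2/2,\qquad 0\le x\le K/\tau.$$

Note that $K/\tau\ge1/t$. Let $X(y)$ be the length of the set of $x$ on which $\epsilon/T\le y$. Equation (S12) becomes

$$\frac\phi{\phi_{\rm TL}}\le\frac6{\pi^2}\int_0^\infty\frac{X(y)}{e^y-1}\,dy.$$

There are two ranges of $y$:

- For $y<1/(2t)$, monotonicity of $\epsilon$ gives $X(y)\le(1-\sqrt{1-2ty})/t\le y+2ty^2$.
- For $y\ge1/(2t)$, we have $X(y)\le K/\tau\le4\tau y^2$.

Integrating $y+2ty^2$ over the first range and $K/\tau$ over the second proves Eq. (7), since $24\zeta(3)/\pi^2<3$. Alternatively, $X(y)\le y+4\tau y^2$ for all $y$. This gives the bound $1+6\tau$, since $48\zeta(3)/\pi^2<6$. Theorem 3 is proved.

## Chemical potential, entropy and Wilson ratio

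We first bound the density dependence of $v_s$. Differentiating Eq. (S7) gives

$$\partial_qZ=\sqrt K\,(R_++R_-),\qquad \partial_kZ=-\sqrt K\,(R_+-R_-).$$

Symmetry of $\mathcal M$ gives $\int_{-q}^qR_\pm\,dk=\sqrt K-1$. Hence $dn/dq=K/\pi$ and $d\ln K/dq=4R_-(q)$.

Equation (S9) with $k_*=q$ gives $u'(q)=2-2v_sR_-(q)$. Combining these facts with $v_s=2\pi n/K$ recovers the known effective-mass relation [15]. By Lemma 2,

$$\frac{d\ln v_s}{d\ln n}=u'(q)-1\in[-1,1]. \tag{S13}$$

In particular, $v_s(n')\ge v_sn'/n$ for $n'\le n$. Therefore

$$\mu=\int_0^n\frac{v_s(n')^2}{2n'}\,dn'\ge\frac{v_s^2}4.$$

For the opposite inequality, scaling gives $P_0=2e_0-c\,\partial_ce_0$. The energy $e_0$ is concave in $c$ and vanishes at $c=0$, so $P_0\ge e_0$. Equation (S8) and the Cauchy-Schwarz inequality give $P_0\le v_s\sqrt{ne_0}$, and hence $P_0\le nv_s^2$. Thus $\mu n=P_0+e_0\le2nv_s^2$. Together these prove $\mu/4\le mv_s^2\le2\mu$.

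*Pressure.* The Legendre transform gives

$$P(\mu,T)-P(\mu,0)=\sup_{n'}\big[\phi(n',T)-B(n')\big],$$

where $B(n')=e_0(n')-e_0(n)-\mu(n'-n)\ge0$. Taking $n'=n$ and using Eq. (6) gives the required lower bound. Equation (S11) gives the second inequality in Eq. (8).

For the upper bound, write $n'=n(1+x)$. If $|x|\le1/2$, Eq. (S13) gives $v_s(n')\ge v_s(1-|x|)$. Using Eq. (6), $e_0''=v_s^2/2n$ and $K\ge1$, we obtain

$$\phi(n',T)\le\phi_{\rm TL}(1+2|x|)(1+24\tau),\qquad B(n')\ge\frac{nv_s^2x^2}{24}\ge\frac{\phi_{\rm TL}\,x^2}{2\pi^2\tau^2}.$$

Maximizing over $x$ bounds $\phi-B$ by $\phi_{\rm TL}\,[1+24\tau+2\pi^2\tau^2(1+24\tau)^2]$.

If $|x|>1/2$, convexity gives $B\ge\phi_{\rm TL}/(8\pi^2\tau^2)$. For $\tau\le1/30$ this exceeds $2\phi_{\rm TL}/\sqrt\tau$, which bounds $\phi(n',T)$ for every $n'$. These densities therefore do not contribute to the supremum.

This proves the first inequality in Eq. (8) for $\tau\le1/30$. For larger $\tau$ it follows from the second one, after enlarging $C$.

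*Entropy and Wilson ratio.* Equation (6) implies $|\phi/\phi_{\rm TL}-1|\le6\tau$ at every temperature. The function $\phi$ is convex in $T$, and $S=\partial_T\phi$. So $S$ lies between the backward and forward difference quotients with step $\delta T$. For $0<\delta\le1$ this gives

$$\left|\frac{3v_sS}{\pi T}-1\right|\le\frac\delta2+\frac{27\tau}\delta.$$

Choosing $\delta=\sqrt\tau$ proves the first bound in Eq. (9).

The same estimate at the three temperatures entering $c_\delta$ gives

$$\left|\frac{3v_sc_\delta}{\pi T}-1\right|\le\frac{3\tau\,[(1+\delta)^3+2+(1-\delta)^3]}{\delta^2}\le\frac{30\tau}{\delta^2}.$$

Finally, Eq. (S8) gives $\kappa_0=K/\pi v_s$, so $K/R_W=3v_sc_\delta/\pi T$. This completes the proof of the Corollary. ∎
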